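\documentclass{amsart}

\usepackage{amsfonts,amssymb}
\usepackage[a4paper,margin=3.5cm]{geometry}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ptl}{\partial}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\cc}{{\mathbb{C}}}
\newcommand{\bb}{{\mathbb{B}}}
\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\sph}{{\mathbb{S}}}
\newcommand{\la}{\lambda}
\newcommand{\nh}{\nabla_{\hh}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of an isoperimetric inequality in $\hh^n$]{A short proof of Ritor\'e's isoperimetric inequality in the Heisenberg group $\hh^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

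\subjclass[2020]{53C17, 49Q20}
\keywords{Heisenberg group, isoperimetric problem, Pansu sphere, finite perimeter set, calibration}

\begin{abstract}
Ritor\'e proved that a finite perimeter set in $\hh^n$ which contains a centered disk of the hyperplane $\{t=0\}$, and lies in the vertical cylinder over that disk, has at least the perimeter of the Pansu ball of the same volume, with equality only for the ball. We give an elementary proof of this theorem, including the case of equality. It starts from the definition of perimeter and uses neither the reduced boundary nor any regularity theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In 1983 P.~Pansu \cite{pansu} proposed a solution to the isoperimetric problem in the sub-Riemannian Heisenberg group $\hh^1$. His candidates are the balls $\bb_\la$, $\la>0$, bounded by certain rotationally symmetric spheres $\sph_\la$ of constant mean curvature. These balls are defined in every $\hh^n$, and Pansu's conjecture asserts that, up to left translations, they are the only sets of least perimeter for their volume.

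Minimizers exist by a theorem of G.~P.~Leonardi and S.~Rigot \cite{lr}. In $\hh^1$ they were identified by M.~Ritor\'e and C.~Rosales \cite{rr} when their boundary is $C^2$, and by R.~Monti and M.~Rickly \cite{mr} when they are convex. In $\hh^n$, D.~Danielli, N.~Garofalo and D.-M.~Nhieu \cite{dgn} treated a class of sets bounded by two graphs over a disk, and Monti \cite{monti} treated axially symmetric sets. Recent preprints of W.-C.~Chen, W.-T.~Kao and C.-K.~Lien \cite{ckl1}, \cite{ckln} present a proof of the whole conjecture. It relies on elliptic approximation, regularity theory and second variation estimates, and is not used here.

This paper concerns the theorem of Ritor\'e \cite[Thm.~3.1]{ritore}, stated below as Theorem~\ref{th:main}. It proves the conjecture for finite perimeter sets $E$ with $D\subset E\subset C$, where $D$ is a disk of $\{t=0\}$ centered at the origin and $C$ is the vertical cylinder over $D$. The proof in \cite{ritore} cuts $E$ along $D$ and applies to each half the Gauss--Green formula on the reduced boundary, with a suitably truncated calibration. The first variation of area is then used to compare balls of different sizes. In the case of equality, the regularity theorem of Monti and D.~Vittone \cite{mv} shows that $\ptl E$ is $\hh$-regular off the axis, and $\ptl E$ is recovered from its characteristic curves. See \cite[\S~4.5]{notes} for an exposition of the calibration argument, and \cite[\S~6]{pr} for a sub-Finsler version. V.~Franceschi, Leonardi and Monti \cite{flm} refined the argument by means of a sub-calibration, and obtained quantitative estimates for sets that differ from the ball inside a half-cylinder.

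Our proof needs none of these tools. If $D$ has radius one, we show that
\begin{equation}
\label{eq:intro}
\tag{*}
P(E)\ge 2n\la\,|E|+2\int_D|z|\sqrt{1-\la^2|z|^2}\,dz\qquad\text{for all }0<\la\le 1.
\end{equation}
The first term comes from an integration by parts in the radial direction. The second one records that almost every horizontal helix around the axis of $C$ has to enter $E$ and leave it again. The case $\la=1$ gives the isoperimetric inequality. The other values of $\la$ give uniqueness: differentiating at $\la=1$, we see that a set for which \eqref{eq:intro} is an equality at $\la=1$ has volume at least $|\bb_1|$. If $E$ is optimal, then $E\cap\bb_1$ is such a set, and so $E$ contains $\bb_1$.

The pointwise inequality behind \eqref{eq:intro} is Ritor\'e's calibration, written for smooth functions. Spheres larger than $\sph_1$ were used before in \cite{flm}, to foliate the upper half of $\bb_1$. Comparing a minimizer with its union and its intersection with another one is a classical device. What we add is the slicing by helices and the deduction of uniqueness from \eqref{eq:intro}.

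Section~\ref{sec:preliminaries} fixes the notation and proves four elementary lemmas, three of which are well known. Section~\ref{sec:isop} contains the statement and the proof of the theorem.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{The Heisenberg group}

With the conventions of \cite{ritore}, $\hh^n$ is $\cc^n\times\rr$ with the product $(z,t)\cdot(w,s)=(z+w,\,t+s+\im\sum_j z_j\bar w_j)$. Writing $z_j=x_j+iy_j$, the left-invariant vector fields
\[
X_j=\frac{\ptl}{\ptl x_j}+y_j\frac{\ptl}{\ptl t},\qquad
Y_j=\frac{\ptl}{\ptl y_j}-x_j\frac{\ptl}{\ptl t},\qquad j=1,\dots,n,
\]
form an orthonormal frame of the horizontal distribution. The horizontal gradient of a function is $\nh u=\sum_j (X_ju)X_j+(Y_ju)Y_j$. For $r>0$ we set
\[
D_r:=\{(z,0):|z|\le r\},\qquad C_r:=\{(z,t):|z|\le r\},
\]
and we also regard $D_r$ as a ball in $\cc^n$.

\subsection{Volume and perimeter}

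All sets are assumed measurable. The volume $|E|$ is the Lebesgue measure, which is invariant under left and right translations and under inversion. A \emph{test field} is a compactly supported $C^1$ field $U=\sum_j a_jX_j+b_jY_j$ with $|U|\le 1$. Its divergence is $\divv U=\sum_j X_ja_j+Y_jb_j$, and the \emph{perimeter} of $E$ is
\[
P(E):=\sup\bigg\{\int_E\divv U : U\text{ is a test field}\bigg\}.
\]
Left translations preserve $P$. The dilation $(z,t)\mapsto(az,a^2t)$ multiplies volume by $a^{2n+2}$ and perimeter by $a^{2n+1}$.

Since $D_r$ is a null set, the hypothesis $D_r\subset E$ requires a choice of representative. As in \cite{ritore}, a set is \emph{normalized} if it contains all its points of density one and none of its points of density zero. We compute densities with Euclidean balls. Homogeneous balls serve equally well, by Remark~\ref{rem:balls}.

The next two lemmas are standard, see \cite{fssc} and \cite{miranda}. We include their proofs.

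\begin{lemma}
\label{lem:approx}
If $P(E)<\infty$, there are smooth functions $u_k:\hh^n\to[0,1]$ such that
\[
u_k\to\chi_E\ \text{a.e.},\qquad \int u_k=|E|,\qquad \int|\nh u_k|\le P(E).
\]
If $E\subset C_1$, we may take $u_k=0$ on $\{|z|\ge 1+1/k\}$.
\end{lemma}

\begin{proof}
Let $\eta_k\ge 0$ be smooth, with integral one and support in the Euclidean ball of radius $1/k$ about the origin. Define
\[
u_k(p):=\int\eta_k(q)\,\chi_{q\cdot E}(p)\,dq=\int_E\eta_k(p\cdot q^{-1})\,dq.
\]
These functions are smooth and have the required range, integral and support. They converge to $\chi_E$ in $L^1_{loc}$, and hence a.e.\ after passing to a subsequence. For every test field $U$,
\[
-\int\langle\nh u_k,U\rangle=\int u_k\divv U=\int\eta_k(q)\bigg(\int_{q\cdot E}\divv U\bigg)dq\le P(E),
\]
and we take the supremum over $U$.
\end{proof}

\begin{lemma}
\label{lem:submod}
If $E$ and $F$ have finite perimeter, then
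\[
P(E\cap F)+P(E\cup F)\le P(E)+P(F).
\]
\end{lemma}

\begin{proof}
Let $u_k$, $v_k$ be given by Lemma~\ref{lem:approx} for $E$, $F$. The functions $a_k:=u_kv_k$ and $b_k:=1-(1-u_k)(1-v_k)$ converge boundedly a.e.\ to $\chi_{E\cap F}$ and $\chi_{E\cup F}$. By the product rule, $|\nh a_k|+|\nh b_k|\le|\nh u_k|+|\nh v_k|$. So $\int a_k\divv U+\int b_k\divv U'\le P(E)+P(F)$ for all test fields $U$, $U'$. Let $k\to\infty$ and take the supremum over $U$ and $U'$.
\end{proof}

\subsection{Horizontal helices}

On $\{z\ne 0\}$ consider the horizontal fields
\[
R:=\sum_{j=1}^n (x_jX_j+y_jY_j)=\sum_{j=1}^n \Big(x_j\frac{\ptl}{\ptl x_j}+y_j\frac{\ptl}{\ptl y_j}\Big),\qquad
S:=\frac{1}{|z|}\sum_{j=1}^n (y_jX_j-x_jY_j).
\]
They are orthogonal, with $|R|=|z|$ and $|S|=1$. The map
\[
\Psi(w,t):=\big(e^{-it/|w|^2}w,\ t\big)
\]
is a diffeomorphism of $\{z\ne0\}$ that fixes every point $(w,0)$. It acts on each sphere $\{|z|=\rho,\ t=\tau\}$ as a rotation, and so it preserves volume. We call $t\mapsto\Psi(w,t)$ the \emph{helix through $w$}. Its velocity is $(-iz/|z|^2,1)=S/|z|$, so that
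\begin{equation}
\label{eq:helix}
|w|\,\ptl_t(u\circ\Psi)=(Su)\circ\Psi
\end{equation}
for every smooth function $u$.

\begin{lemma}
\label{lem:helix}
Given $E\subset\hh^n$, let $A$ be the set of $w\ne 0$ for which $\{t:\Psi(w,t)\in E\}$ is a null set. Then $E$ has density zero at $(w,0)$ for almost every $w\in A$.
\end{lemma}

\begin{proof}
By Fubini's theorem, $A$ is measurable and $N:=\Psi(A\times\rr)$ satisfies $|E\cap N|=0$. Almost every $w\in A$ is a density point of $A$. For such $w$, the set $A\times\rr$ has density one at $(w,0)$. So does $N$, because $\Psi$ is a diffeomorphism fixing $(w,0)$. Hence $E$ has density zero there.
\end{proof}

\begin{remark}
\label{rem:balls}
The lemma also holds if densities are computed with the balls $B(p,\delta)$ of the distance $d(p,q)=\|p^{-1}\cdot q\|$, where $\|(z,t)\|=\max\{|z|,|t|^{1/2}\}$, or of any equivalent distance. Indeed, for $w\ne0$ the set
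\[
W_\delta:=\{z:(z,0)\in B((w,0),\delta)\}=\Big\{z:|z-w|<\delta,\ \Big|\im\sum_j w_j\bar z_j\Big|<\delta^2\Big\}
\]
has measure comparable to $\delta^{2n+1}$ as $\delta\to0$. Lebesgue's density theorem holds for any Radon measure on a separable metric space whose doubling ratios stay bounded as $\delta\to0$ at almost every point \cite[\S~3.4]{hkst}. Thus $W_\delta\setminus A$ has measure $o(\delta^{2n+1})$ for a.e.\ $w\in A$. Now let $\Psi(z,t)\in B((w,0),\delta)$, with $\delta$ small. Then $|t|\le c\delta$, with $c$ depending on $w$. The helices are horizontal with speed $1/|z|$, so $d(\Psi(z,t),(z,0))\le|t|/|z|$, and $z\in W_{c'\delta}$. It follows that $|B((w,0),\delta)\setminus N|=o(\delta^{2n+2})$, as required.
\end{remark}

\subsection{The balls $\bb_\la$}

The Pansu ball of radius one is the convex body
\[
\bb:=\{(z,t):|z|\le1,\ |t|\le f(|z|)\},\qquad f(\rho):=\tfrac12\big(\rho\sqrt{1-\rho^2}+\arccos\rho\big).
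\]
Here $f(1)=0$ and $f'(\rho)=-\rho^2/\sqrt{1-\rho^2}$. The ball $\bb_\la$ is the image of $\bb$ under the dilation with factor $1/\la$. Consequently
\begin{equation}
\label{eq:scaling}
P(\bb_\la)=P(\bb)\,\big(|\bb_\la|/|\bb|\big)^{\kappa},\qquad \kappa:=\frac{2n+1}{2n+2}.
\end{equation}

\begin{lemma}
\label{lem:ball}
We have
\[
P(\bb)=2\int_{D_1}\frac{|z|}{\sqrt{1-|z|^2}}\,dz,\qquad
2n\,|\bb|=2\int_{D_1}\frac{|z|^3}{\sqrt{1-|z|^2}}\,dz=\kappa\,P(\bb).
\]
\end{lemma}

\begin{proof}
We use the usual area formula \cite[\S~3.1]{notes}: a graph $t=h(z)$ in the boundary of a Lipschitz domain contributes $\int|\nh(t-h)|\,dz$ to its perimeter. For $h=\pm f(|z|)$ we have $\nh(t-h)=|z|S\mp f'R/|z|$, whose length is $(|z|^2+f'^2)^{1/2}=|z|/\sqrt{1-|z|^2}$. This gives $P(\bb)$. The formula for $|\bb|$ follows, in polar coordinates, from $2n\int_0^1\rho^{2n-1}f\,d\rho=-\int_0^1\rho^{2n}f'\,d\rho$. With $\rho=\sin\theta$, the last equality is Wallis' relation $\int_0^{\pi/2}\sin^{2n+2}\theta\,d\theta=\kappa\int_0^{\pi/2}\sin^{2n}\theta\,d\theta$.
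\end{proof}

\section{Proof of the isoperimetric inequality}
\label{sec:isop}

\begin{theorem}[Ritor\'e \cite{ritore}]
\label{th:main}
Let $n\ge1$, $r>0$, and let $E\subset\hh^n$ be a normalized set of finite perimeter with $D_r\subset E\subset C_r$. Then $0<|E|<\infty$, and the ball $\bb_\mu$ of volume $|E|$ satisfies
\begin{equation}
\label{eq:main}
P(E)\ge P(\bb_\mu).
\end{equation}
The two sides are equal if and only if $\overline{E}=\bb_\mu$.
\end{theorem}

\begin{proof}
After a dilation we may assume $r=1$, and we write $D=D_1$. Call a set $F\subset C_1$ \emph{admissible} if it has finite perimeter and, for almost every $w\in D$, it does not have density zero at $(w,0)$. The set $E$ is admissible, and in particular $|E|>0$. The points $(w,0)$ with $|w|<1$ are interior to $\bb$. Hence, by Lemma~\ref{lem:submod}, $E\cap\bb$ and $E\cup\bb$ are admissible too.

\smallskip
\emph{Step 1. Every admissible set $F$ has finite volume and satisfies}
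\begin{equation}
\label{eq:family}
P(F)\ge 2n\la\,|F|+G(\la),\qquad G(\la):=2\int_D|z|\sqrt{1-\la^2|z|^2}\,dz,
\end{equation}
\emph{for all $0<\la\le1$.}

By continuity we may assume $\la<1$. Let $u_k$ be given by Lemma~\ref{lem:approx} for $F$, with $k$ so large that $u_k$ vanishes outside $C_{1/\la}$. On $\{0<|z|\le1/\la\}$ the horizontal vectors $-\la R\pm\sqrt{1-\la^2|z|^2}\,S$ have length one, and so
\begin{equation}
\label{eq:pointwise}
|\nh u_k|\ge-\la\,Ru_k+\sqrt{1-\la^2|z|^2}\;|Su_k|.
\end{equation}
The function $Ru_k$ is integrable, since $\la|Ru_k|\le|\nh u_k|$. Integrating by parts in each hyperplane $t=\text{const}$, where $u_k$ has compact support, we get
\[
-\int Ru_k=2n\int u_k=2n\,|F|.
\]
In particular $|F|<\infty$ and $u_k\in L^1$. Therefore, for a.e.\ $w$, the function $t\mapsto u_k(\Psi(w,t))$ is integrable and has lower limit zero as $t\to\pm\infty$. Its total variation is then at least $2m_k(w)$, where $m_k(w):=\sup_t u_k(\Psi(w,t))\le1$. Now integrate \eqref{eq:pointwise}, keeping only the integral over $C_1$ of the last term, and change variables in that term by $\Psi$. By \eqref{eq:helix},
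\[
P(F)\ge\int|\nh u_k|\ge 2n\la\,|F|+2\int_D|w|\sqrt{1-\la^2|w|^2}\;m_k(w)\,dw.
\]
For a.e.\ $w\in D$, we have $u_k(\Psi(w,t))\to\chi_F(\Psi(w,t))$ for a.e.\ $t$, by Fubini's theorem. By Lemma~\ref{lem:helix} and admissibility, this limit equals $1$ on a set of $t$ of positive measure. Hence $m_k\to1$ a.e.\ in $D$, and \eqref{eq:family} follows by dominated convergence.

\smallskip
\emph{Step 2. The inequality.}
Put $J(F):=P(F)-2n|F|$. Lemma~\ref{lem:ball} gives $J(\bb)=G(1)$, so \eqref{eq:family} with $\la=1$ says that
\begin{equation}
\label{eq:min}
J(F)\ge J(\bb)\qquad\text{for every admissible }F.
\end{equation}
Let $v:=|E|/|\bb|$. Using \eqref{eq:min}, the identity $2n|\bb|=\kappa P(\bb)$, the concavity of $v\mapsto v^\kappa$, and \eqref{eq:scaling}, we obtain
\begin{equation}
\label{eq:chain}
P(E)\ge P(\bb)\big(1+\kappa(v-1)\big)\ge P(\bb)\,v^\kappa=P(\bb_\mu).
\end{equation}

\smallskip
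\emph{Step 3. The case of equality.}
Suppose that $P(E)=P(\bb_\mu)$. The second inequality in \eqref{eq:chain} is strict unless $v=1$. So $|E|=|\bb|$, $\mu=1$, and $J(E)=J(\bb)$. By Lemma~\ref{lem:submod},
\[
J(E\cap\bb)+J(E\cup\bb)\le J(E)+J(\bb)=2J(\bb).
\]
Both terms on the left are at least $J(\bb)$ by \eqref{eq:min}. Hence $F:=E\cap\bb$ satisfies $P(F)=2n|F|+G(1)$. Inserting this in \eqref{eq:family} gives, for $0<\la<1$,
\[
2n\,|F|\ge\frac{G(\la)-G(1)}{1-\la}=2\int_D\frac{(1+\la)\,|z|^3}{\sqrt{1-\la^2|z|^2}+\sqrt{1-|z|^2}}\,dz.
\]
As $\la\uparrow1$ the right-hand side tends to $2n|\bb|$, by monotone convergence and Lemma~\ref{lem:ball}. Thus $|E\cap\bb|\ge|\bb|=|E|$, and $E$ differs from $\bb$ by a null set. Since $E$ is normalized, $\intt(\bb)\subset E\subset\bb$, and so $\overline{E}=\bb=\bb_\mu$.

Conversely, if $\overline{E}=\bb_\mu$, then $E$ is a subset of $\bb_\mu$ of full measure, and the two sets have the same perimeter.
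\end{proof}

\end{document}
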